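\documentclass[10pt,english]{smfart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,smfthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathcal{H}om}

\begin{document}
\title[Short tangent vectors and the Hasse principle]{Short tangent vectors and the Hasse principle for smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A smooth hypersurface of dimension at least $3$ is simply connected and has trivial Brauer group, and none is known to violate the Hasse principle over a number field. The method which produces simply connected counterexamples from the $abc$ conjecture does not apply, because such a hypersurface has no symmetric differentials.

Vojta's tautological conjecture provides a substitute for the first derivative of a rational point; on curves, it amounts to the Mordell and $abc$ conjectures. We prove that it provides substitutes for the derivatives of every order. It therefore implies that a smooth, projective variety has only finitely many rational points outside its Green--Griffiths locus, that a general hypersurface of large degree has finitely many rational points, and that the Hasse principle fails for some smooth hypersurface of each dimension at least $3$.
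\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically integral variety over a number field $k$, and write $\Ad_k$ for the ring of ad\`eles of $k$. Class field theory and descent along finite \'etale covers give inclusions
$$X(k) \subseteq X(\Ad_k)^{\text{\'et,Br}} \subseteq X(\Ad_k)^{\Br} \subseteq X(\Ad_k),$$
and most known failures of the Hasse principle are due to the emptiness of one of the two middle sets. Skorobogatov \cite{sko} found a variety without rational points whose Brauer--Manin set is non-empty, and Poonen \cite{poonen} found one whose \'etale Brauer--Manin set is non-empty. Both have an infinite fundamental group.

Smeets \cite{smeets} gave examples with trivial Albanese variety, and deduced from the $abc$ conjecture that simply connected examples exist. His argument uses Campana's fibrations over orbifold curves of general type \cite{campana}. It was carried out unconditionally over global function fields by Kebekus, Pereira and Smeets \cite{kps}. A proof of the $abc$ conjecture over number fields has recently been announced by OpenAI (see \cite{bb}, where it is applied); this would remove the hypothesis from Smeets' theorem. We will not use it.

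The most classical case remains open: that of a smooth hypersurface $X \subseteq \PP^n_k$ with $n \geq 4$. Here the last three sets above coincide, so the question is simply whether the Hasse principle can fail. Poonen and Voloch \cite{pv} expect it to fail for a positive proportion of the hypersurfaces of each degree $d > n+1$. Sarnak and Wang \cite{sw} gave examples conditional on Lang's finiteness conjecture, and Poonen \cite{poonenshort} gave conditional examples among complete intersections. The missing ingredient is a reason for $X(k)$ to be small. Smeets' method cannot supply one. A fibration over an orbifold curve of general type gives rise to non-zero symmetric differentials, and by a theorem of Sakai \cite{sakai} a smooth hypersurface of dimension at least $2$ has none. In complex geometry one gets around this by differentiating a holomorphic curve \emph{several} times and using jet differentials \cite{gg,demailly}, whereas the $abc$ conjecture is modelled on the \emph{first} derivative.

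The first derivative has a conjectural arithmetic counterpart in every dimension. This is Vojta's \emph{tautological conjecture} \cite{vojta}, modelled on McQuillan's tautological inequality \cite{mcq}. In its simplest form, it says that the tangent space at a rational point $P$, viewed as a lattice, contains a non-zero vector of length $O(H(P)^\varepsilon)$, where $H(P)$ is the height. For projective curves this is Faltings' theorem, and the logarithmic version for $\PP^1$ minus three points is the $abc$ conjecture. It is immediate that it controls the rational points of a variety with enough symmetric differentials. Applying it repeatedly does not obviously yield higher derivatives, since a short tangent vector on the projectivized tangent bundle need not have anything to do with the vector chosen at the previous step.

We will show that the tautological conjecture nevertheless implies its analogue for jets of every order (Theorem \ref{jets}). In \S 2 we state the conjecture and prove a lifting lemma, and in \S 3 we construct the jets. The new ingredient is a tower of Grassmann bundles which records the span of \emph{all} short tangent vectors at each stage. We choose a single short vector at the top of the tower and integrate our way down, gaining one derivative at each step. In \S 4 we deduce, from the same conjecture, an arithmetic form of the vanishing theorem for jet differentials (Theorem \ref{vanishing}), Lang's finiteness conjecture for general hypersurfaces of large degree (Theorem \ref{lang}), and the existence of smooth hypersurfaces of every dimension at least $3$ which violate the Hasse principle (Theorem \ref{hasse}). The appendix treats the $abc$ conjecture with $n$ terms.

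These results are conditional. The tautological conjecture is open in dimension at least $2$, and we have not been able to replace it by the $abc$ conjecture.

\paragraph*{Notation and conventions.} The absolute values $|\cdot|_v$ of $k$ are normalized so that the product formula holds, and $N(v)$ is the norm of a finite place $v$. A \emph{$k$-constant} is a family $(c_v)$ of non-negative real numbers, almost all zero. We write $h_L$ for a logarithmic height, relative to $k$, attached to a line bundle $L$.

A \emph{pair} $(Y,D)$ is a smooth, projective, integral $k$-variety $Y$ with a reduced normal crossings divisor $D$, possibly empty. Its \emph{tangent bundle} is $T_Y(-\log D)$. If $(Y',D')$ is another pair, a morphism $\pi: Y' \to Y$ with $\pi^{-1}(D) \subseteq D'$ induces a map $d\pi$ between the tangent bundles. For $P \in Y(k) \setminus D$, we let $N_D(P)$ be the sum of $\log N(v)$ over the finite places at which $P$ meets $D$ on a fixed projective model; changing the model changes $N_D$ by $O(1)$.

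A sequence in $Y(k)$ is \emph{generic} if each proper closed subset of $Y$ contains only finitely many of its terms. Any sequence of rational points has a subsequence which is generic in some closed subvariety: take a minimal closed subset containing infinitely many terms.

\paragraph*{Sources of the ideas.} Tangent spaces at rational points were studied as lattices by Peyre \cite{peyre}, and Pasten \cite{pasten} related the $abc$ conjecture to small ``derivatives'' found by the geometry of numbers. The proof of Proposition \ref{step} imitates the use of Harder--Narasimhan filtrations of tangent bundles in the theory of foliations, as in \cite{bm}. The size functions of \S 2 are an adelic version of the norms in \cite[\S 18]{kottwitz}. Twisting a ramified cover in order to avoid finitely many rational points, as we do in Theorem \ref{hasse}, is close to the argument of \cite{poonenshort}.

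\section{Almost integral points and short tangent vectors}

Let $U$ be a separated $k$-scheme of finite type. Choose a finite affine open cover $(U_\alpha)$, and finitely many generators $x_{\alpha,j}$ of each $k$-algebra $\OO(U_\alpha)$. For $w \in U(k_v)$, define the \emph{size}
$$s_v(w) = \min_{\alpha \,:\, w \in U_\alpha} \log^+ \max_j |x_{\alpha,j}(w)|_v.$$
For two families of functions, we write $s \preceq s'$ if $s_v \leq C s'_v + c_v$ for all $v$, with a real number $C$ and a $k$-constant $(c_v)$ which do not depend on the point.

We equip every vector bundle on a projective variety with an adelic metric $(\|\cdot\|_v)$. At almost all places it comes from a model, and at the others it is a continuous family of norms, normalized like $|\cdot|_v$. Changing the metric changes $\log \|\cdot\|_v$ by at most a $k$-constant.

\begin{lemm} \label{size} Let $\varphi: U \to U'$ be a morphism, and let $s$ and $s'$ be size functions on $U$ and $U'$.
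\begin{itemize}
\item[(a)] We have $s' \circ \varphi \preceq s$. In particular, any two size functions on $U$ bound each other.
\item[(b)] If $\varphi$ has sections locally for the Zariski topology on $U'$, then every $w' \in U'(k_v)$ has a preimage $w \in U(k_v)$ with $s_v(w) \leq C s'_v(w') + c_v$, where $C$ and the $k$-constant $(c_v)$ do not depend on $w'$.
\item[(c)] If $U$ is the total space of a vector bundle $E$ on a projective variety $Y$, then $s \preceq \log^+\|\cdot\|$ and $\log^+\|\cdot\| \preceq s$.
\end{itemize}
\end{lemm}

\begin{proof} For each $\alpha$, choose a relation $\sum_l g_l f_l = 1$ in $\OO(U_\alpha)$ such that $\varphi$ maps each open set $\{f_l \neq 0\}$ into one chart of $U'$. The coordinates of that chart pull back to polynomials in $1/f_l$ and the $x_{\alpha,j}$. Suppose that the minimum defining $s_v(w)$ is attained at $\alpha$. The $g_l$ are polynomials in the $x_{\alpha,j}$, so the relation shows that $\log |1/f_l(w)|_v \leq C s_v(w) + c_v$ for some $l$. This proves (a).

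For (b), compute $s'$ with a cover on whose members $\varphi$ has sections, and apply (a) to these sections.

For (c), choose an embedding $Y \subseteq \PP^M$ such that $E$ is a subbundle of $\OO_Y(1)^{\oplus N}$. The total space of $E$ is closed in that of $\OO_{\PP^M}(1)^{\oplus N}$. In the standard charts of the latter, a vector $(w_1,\dots,w_N)$ over $(X_0 : \dots : X_M)$ has size $\log^+ (\max_l |w_l|_v / \max_j |X_j|_v)$, and the expression in parentheses is an adelic metric. \end{proof}

Using product charts, one also sees that the size of a point of a fibre product is $\preceq$ the sum of the sizes of its two components.

For the rest of this section and in the next one, we fix a sequence of positive real numbers $h_i \to \infty$. When we pass to a subsequence, we keep the corresponding $h_i$. A sequence $(w_i)$ in $U(k)$ is \emph{almost integral} if
$$\sum_v s_v(w_i) = o(h_i).$$
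By Lemma \ref{size}, this notion does not depend on any choices and is preserved by morphisms. A sequence in a closed subscheme of $U$ is almost integral there if and only if it is so in $U$.

Let $E$ be a vector bundle on a projective variety $Y$ and let $P_i \in Y(k)$. A sequence of vectors $w_i \in E(P_i)$ is \emph{short} if it is almost integral in the total space, that is, if $\sum_v \log^+\|w_i\|_v = o(h_i)$. We say that $E$ is \emph{spanned by short vectors} along $(P_i)$ if there are short sequences $(f_i^{(1)}), \dots, (f_i^{(r)})$ which form a basis of $E(P_i)$ for each $i$.

If $L$ is a line bundle and $w \in L(P)$ is non-zero, then $h_L(P) = -\sum_v \log\|w\|_v + O(1)$. Hence
\begin{equation} \label{liouville}
h_L(P_i) \geq -o(h_i) \quad \text{if $L$ has a short sequence of non-zero vectors along $(P_i)$.}
\end{equation}

\begin{lemm} \label{lift} Let $F$ be a vector bundle on a projective variety $Y$, spanned by short vectors along $(P_i)$. Let $U \to Y$ be a morphism and let $\mathcal{T} \to U$ be a torsor under the pullback of $F$. Then every almost integral sequence $(w_i)$ in $U(k)$ lying over $(P_i)$ lifts to an almost integral sequence in $\mathcal{T}(k)$. \end{lemm}

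\begin{proof} We drop the index $i$; none of the constants below depends on it. The torsor is trivial over affine open subsets of $U$. In particular, $w$ lifts to a point $z^0 \in \mathcal{T}(k)$. By Lemma \ref{size}(b), it also lifts to points $z_v \in \mathcal{T}(k_v)$ with $s_v(z_v) \leq C s_v(w) + c_v$. For almost all $v$ we have $s_v(z^0) = 0$, and at those places we take $z_v = z^0$. In terms of the short basis of $F(P)$, write
$$z_v = z^0 + \sum_l a_{l,v} f^{(l)}.$$
Each $(a_{l,v})_v$ is an ad\`ele. Since $\Ad_k/k$ is compact, there are $a_l \in k$ such that $\log^+|a_l - a_{l,v}|_v$ is bounded by a $k$-constant depending only on $k$.

Put $z = z^0 + \sum_l a_l f^{(l)} \in \mathcal{T}(k)$. At each place, $z$ is the translate of $z_v$ by the vector $\sum_l (a_l - a_{l,v}) f^{(l)}$. Lemma \ref{size}, applied to the action $\mathcal{T} \times_Y F \to \mathcal{T}$, gives
$$s_v(z) \leq C' \Big( s_v(w) + \sum_l \log^+ \|f^{(l)}\|_v \Big) + c'_v.$$
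The sum of the right-hand side over all $v$ is $o(h_i)$. \end{proof}

We now state our hypothesis. Given a vector bundle $T$, we write $\PP(T)$ for the bundle of lines in $T$, and $\OO(-1)$ for the tautological line bundle on it.

\begin{conj}[tautological conjecture] \label{taut} Let $(Y,D)$ be a pair of positive dimension over $k$, with tangent bundle $T$. Let $A$ be an ample line bundle on $Y$ and let $\varepsilon > 0$. There are a constant $C$ and a proper closed subset $Z \supseteq D$ of $Y$ such that every $P \in Y(k) \setminus Z$ is the image of a point $P' \in \PP(T)(\overline{k})$ with
$$h_{\OO(1)}(P') \leq N_D(P) + \varepsilon h_A(P) + C.$$
\end{conj}

This is a weak form of the conjecture in \cite{vojta}, which also covers algebraic points of bounded degree. We will refer to the statement for all pairs over $k$ as $(\mathrm{T})$, and to the statement for all pairs over $k$ with $D = \emptyset$ as $(\mathrm{T}_0)$. For a curve, $\PP(T) = Y$ and $\OO(1) = \OO(K_Y + D)$. In the analogous statement for a non-constant map from a complex curve to $Y$, one takes $P'$ to be the derivative of the map.

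Call a triple $(Y,D,(P_i))$ \emph{admissible} if $(Y,D)$ is a pair of positive dimension and $(P_i)$ is a generic sequence in $Y(k) \setminus D$ such that
$$h_A(P_i) = O(h_i) \quad \text{and} \quad N_D(P_i) = o(h_i)$$
for one, and hence every, ample line bundle $A$.

\begin{prop} \label{short} Let $(Y,D,(P_i))$ be admissible, and assume Conjecture \ref{taut} for $(Y,D)$. Then the tangent bundle $T$ has a short sequence of non-zero vectors along $(P_i)$. \end{prop}

\begin{proof} Choose a metric which makes each fibre $T(P)$ a hermitian $\OO_k$-lattice. We may compute $h_{\OO(1)}$ with this metric. A point $P'$ over $P$ of height $\tau$ is then a line in $T(P) \otimes \overline{k}$ of normalized Arakelov degree $-\tau$.

The Galois conjugates of this line span a subspace $M$ which is defined over $k$. If $r = \dim M$, then $M \otimes \overline{k}$ is the direct sum of $r$ of these conjugates. By Hadamard's inequality, the degree of $M$ is at least $-r\tau$. Minkowski's theorem now gives a non-zero $w \in M$ with
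$$\sum_v \log^+ \|w\|_v \leq \max(\tau,0) + O(1).$$

Let $\mu_i$ be the infimum of the left-hand side over all non-zero $w \in T(P_i)$. As $(P_i)$ is generic, the conjecture gives $\limsup \mu_i/h_i \leq \varepsilon \limsup h_A(P_i)/h_i$ for every $\varepsilon > 0$. Hence $\mu_i = o(h_i)$. \end{proof}

\section{Jets of arbitrary order}

The next proposition builds one floor of our tower. Its point is that passing to the span of all short vectors creates no short vectors in the vertical direction.

\begin{prop} \label{step} Let $(Y,D,(P_i))$ be admissible, and assume that its tangent bundle $T$ has a short sequence of non-zero vectors along $(P_i)$.

After passing to a subsequence, there exist an admissible triple $(Y',D',(P_i'))$ with tangent bundle $T'$, a morphism $\pi: Y' \to Y$ with $\pi^{-1}(D) = D'$ as sets and $\pi(P_i') = P_i$, and a subbundle $V \subseteq \pi^* T$, with the following properties:
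\begin{itemize}
\item[(i)] $V$ is spanned by short vectors along $(P_i')$;
\item[(ii)] if $\xi_i \in T(P_i)$ is a short sequence, then $\xi_i \in V(P_i')$ for all large $i$;
\item[(iii)] if $\xi_i \in T'(P_i')$ is a short sequence, then for all large $i$, the equality $d\pi(\xi_i) = 0$ implies $\xi_i = 0$.
\end{itemize}
\end{prop}

A short sequence defined along a subsequence can be extended by zero. These properties are therefore preserved when we pass to further subsequences.

\begin{proof} Let $r \geq 1$ be the largest integer such that, along some subsequence, $T$ has $r$ short sequences which are linearly independent at each index. Pass to such a subsequence, and let $W_i \subseteq T(P_i)$ be the span of these vectors. By the maximality of $r$, every short sequence in $T$ along $(P_i)$ lies in $W_i$ for all large $i$.

Let $p: G \to Y$ be the Grassmann bundle of $r$-dimensional subspaces of $T$, with its tautological sequence
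$$0 \to \mathcal{V} \to p^*T \to \mathcal{Q} \to 0,$$
and let $R_i = (P_i,W_i) \in G(k)$. By construction, $\mathcal{V}$ is spanned by short vectors along $(R_i)$.

We claim that every short sequence in $\Hom(\mathcal{V},\mathcal{Q})$ along $(R_i)$ is zero for large $i$. The total space of $p^*T$ is a torsor under $\mathcal{V}$ over the total space of $\mathcal{Q}$. By Lemma \ref{lift}, a short sequence in $\mathcal{Q}$ lifts to a short sequence in $T$. The lift eventually lies in $W_i$, so the original sequence is eventually zero. A short sequence of homomorphisms $\mathcal{V}(R_i) \to \mathcal{Q}(R_i)$ takes the members of the short basis of $\mathcal{V}$ to short sequences in $\mathcal{Q}$. The claim follows.

Next we bound the height of $R_i$. The exterior product of the short basis is a short sequence of non-zero vectors in $\det \mathcal{V}$, so $h_{\det \mathcal{V}}(R_i) \geq -o(h_i)$ by (\ref{liouville}). If $A$ is ample on $Y$, then $A_G = (\det \mathcal{V})^{-1} \otimes p^*A^{\otimes a}$ is ample on $G$ for large $a$. We obtain $h_{A_G}(R_i) = O(h_i)$.

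Pass to a subsequence along which $(R_i)$ is generic in a closed subvariety $Z \subseteq G$. Since $(P_i)$ is generic, $Z$ dominates $Y$. By Hironaka's theorem, there is a projective birational morphism $\rho: Y' \to Z$, with $Y'$ smooth, such that the reduced inverse image $D'$ of $D$ under $\pi = p \circ \rho$ has normal crossings. After discarding finitely many terms, $\rho$ is an isomorphism over a neighbourhood of each $R_i$. Let $P_i'$ be the point above $R_i$ and let $V = \rho^*\mathcal{V}$.

The sequence $(P_i')$ is generic. Since $\rho^*A_G$ is big, some multiple of it is the sum of an ample divisor and an effective divisor, so any ample height of $P_i'$ is $O(h_i)$. Moreover $N_{D'}(P_i') = N_D(P_i) + O(1)$. The new triple is therefore admissible, and (i) and (ii) hold by construction.

Finally, $d\pi$ is the composition
$$T' \to \rho^* T_G(-\log p^{-1}(D)) \to \pi^*T.$$
The first map is injective at $P_i'$, because $P_i' \notin D'$ and $Y' \to G$ is an immersion near $P_i'$. The kernel of the second map is the pullback of the relative tangent bundle $\Hom(\mathcal{V},\mathcal{Q})$ of $p$. Given a short sequence $(\xi_i)$ in $T'$, replace $\xi_i$ by $0$ whenever $d\pi(\xi_i) \neq 0$. The image of the resulting sequence under the first map is a short sequence in $\Hom(\mathcal{V},\mathcal{Q})$, and (iii) follows from the claim. \end{proof}

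Let us recall the jet spaces of a pair $(Y,D)$ with tangent bundle $T$. For a $k$-algebra $R$, put $R_l = R[t]/(t^{l+1})$. For $l \geq 1$, an $R$-point of $J_l(Y,D)$ is a couple $(\gamma,\xi)$, where $\gamma \in Y(R_l)$ and $\xi$ is a section of $\gamma^*T$ over $R_{l-1}$ whose image in $\gamma^*T_Y$ is $d\gamma/dt$. This defines a closed subscheme of the product of the scheme of $l$-jets on $Y$ and the scheme of $(l-1)$-jets on the total space of $T$. It is functorial for morphisms of pairs. Over $Y \setminus D$ it is the usual scheme of $l$-jets, and $J_1(Y,D)$ is the total space of $T$. We call $\xi(0)$ the \emph{velocity} of the jet, and we say that a jet is \emph{regular} if its velocity is non-zero.

Jets can be integrated. Let $(\gamma,\xi) \in J_l(Y,D)(R)$, and let $\eta$ be a section of $\gamma^*T$ over $R_l$ which lifts $\xi$. Then there is a unique $\gamma' \in Y(R_{l+1})$ lifting $\gamma$ such that $(\gamma',\eta) \in J_{l+1}(Y,D)(R)$. Indeed, in \'etale local coordinates $y_a$ on $Y$, the coefficient of $t^{l+1}$ in $y_a \circ \gamma'$ must be the coefficient of $t^l$ in $\eta(y_a)$, divided by $l+1$. By uniqueness, the local solutions glue and the construction is functorial in $R$.

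The following theorem is the main result of the paper.

\begin{theo} \label{jets} Let $(X,D)$ be a pair over $k$ and let $A$ be ample on $X$. Assume $(\mathrm{T})$; if $D = \emptyset$, it suffices to assume $(\mathrm{T}_0)$. Let $P_i \in X(k) \setminus D$ be points such that
$$h_i = h_A(P_i) \to \infty \quad \text{and} \quad N_D(P_i) = o(h_i).$$
Then for each $m \geq 1$, some subsequence of $(P_i)$ lifts to an almost integral sequence of regular jets in $J_m(X,D)(k)$. \end{theo}

\begin{proof} Pass to a subsequence which is generic in a closed subvariety of $X$. This subvariety has positive dimension, since the heights are unbounded. Resolving it as in the proof of Proposition \ref{step}, we get an admissible triple $(Y_0,D_0,(P_i^0))$ and a morphism of pairs $Y_0 \to X$ which maps $P_i^0$ to $P_i$ and is an immersion near $P_i^0$. It is enough to construct the jets on $(Y_0,D_0)$.

\emph{The tower.} We apply Propositions \ref{short} and \ref{step} alternately, $m$ times. After passing to a subsequence, we obtain admissible triples $(Y_j,D_j,(P_i^j))$ with tangent bundles $T_j$, morphisms
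$$Y_m \xrightarrow{\ \pi_m\ } Y_{m-1} \longrightarrow \cdots \longrightarrow Y_1 \xrightarrow{\ \pi_1\ } Y_0,$$
and subbundles $V_j \subseteq \pi_j^*T_{j-1}$ on $Y_j$, satisfying (i), (ii) and (iii). If $D$ is empty, then so are all the $D_j$.

For $2 \leq j \leq m$, we claim that
\begin{equation} \label{nested} d\pi_{j-1}(V_j) \subseteq \pi_j^* V_{j-1} \quad \text{on all of $Y_j$.} \end{equation}
By (i), the fibre $V_j(P_i^j) \subseteq T_{j-1}(P_i^{j-1})$ has a basis of short vectors. Their images under $d\pi_{j-1}$ are short, so by (ii) they lie in $V_{j-1}(P_i^{j-1})$ for large $i$. The map of vector bundles
$$V_j \to \pi_j^*\big(\pi_{j-1}^*T_{j-2}/V_{j-1}\big)$$
thus vanishes at a dense set of points of $Y_j$. It is therefore zero, which proves (\ref{nested}).

\emph{Going down one floor.} For $1 \leq j \leq m$ and $l \geq 1$, let $K_{j,l} \subseteq J_l(Y_j,D_j)$ be the closed subscheme of those $(\gamma,\xi)$ for which $d\pi_j(\xi)$ is a section of $\gamma^*V_j$. Let $\mathcal{T}_{j,l}$ be the scheme whose $R$-points are the triples $(\gamma,\xi,\eta)$, where $(\gamma,\xi) \in K_{j,l}(R)$ and $\eta$ is a section of $\gamma^*V_j$ over $R_l$ lifting $d\pi_j(\xi)$. Such lifts exist, and two of them differ by an element of $t^l \gamma^*V_j \cong \gamma(0)^*V_j$. Hence $\mathcal{T}_{j,l} \to K_{j,l}$ is a torsor under the pullback of $V_j$.

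We may view $\eta$ as a section of $(\pi_j \circ \gamma)^*T_{j-1}$, and use it to integrate the jet $(\pi_j \circ \gamma, d\pi_j(\xi))$. This defines a morphism
$$\mathcal{T}_{j,l} \to J_{l+1}(Y_{j-1},D_{j-1}), \qquad (\gamma,\xi,\eta) \mapsto (\gamma',\eta).$$
The new jet has velocity $d\pi_j(\xi(0))$. If $j \geq 2$, then (\ref{nested}) shows that this morphism factors through $K_{j-1,l+1}$.

Suppose that we are given an almost integral sequence in $K_{j,l}$ over $(P_i^j)$. By (i) and Lemma \ref{lift}, it lifts to an almost integral sequence in $\mathcal{T}_{j,l}$. The image of the lift is an almost integral sequence of $(l+1)$-jets over $(P_i^{j-1})$, and it lies in $K_{j-1,l+1}$ if $j \geq 2$.

\emph{Conclusion.} By Proposition \ref{short}, there is a short sequence of non-zero vectors $\xi_i \in T_m(P_i^m)$. Its image under $d\pi_m$ is short. By (ii), after discarding finitely many terms, $(\xi_i)$ is an almost integral sequence in $K_{m,1}$. Going down $m$ times, we obtain almost integral sequences in
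$$K_{m,1},\ K_{m-1,2},\ \dots,\ K_{1,m},\ J_{m+1}(Y_0,D_0).$$
The jets in the last sequence have velocities $d\pi_1 \circ \cdots \circ d\pi_m(\xi_i)$. These are non-zero for large $i$, by $m$ applications of (iii). Truncating the jets to order $m$ finishes the proof. \end{proof}

\section{Smooth hypersurfaces and the tautological conjecture}

Let $(X,D)$ be a pair and let $A$ be ample on $X$. By a \emph{jet differential of order $m$ with values in $A^{-1}$}, we mean an $X$-morphism from $J_m(X,D)$ to the total space of $A^{-1}$. In the notation of \cite{demailly}, and for $D = \emptyset$, these are the finite sums of global sections of the bundles $E^{GG}_{m,w}T_X^* \otimes A^{-1}$, for $w \geq 0$. The formation of the space of jet differentials commutes with extension of the base field.

Let $\Sigma_m(X,D)$ be the set of geometric points of $X \setminus D$ over which there is a regular $m$-jet annihilated by all these differentials. This is the \emph{Green--Griffiths locus} of order $m$. When $D = \emptyset$ we denote it by $\Sigma_m(X)$. The vanishing theorem of Green--Griffiths, Demailly and Siu--Yeung says that such differentials vanish along every entire curve in $X$; see \cite{gg,demailly}. Here is its arithmetic counterpart.

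\begin{theo} \label{vanishing} Let $(X,D)$ be a pair over $k$, let $A$ be ample on $X$ and let $m \geq 1$.
\begin{itemize}
\item[(a)] Assume $(\mathrm{T}_0)$. Then $X(k) \setminus \Sigma_m(X)$ is finite.
\item[(b)] Assume $(\mathrm{T})$. Then there is a constant $C$ such that
$$h_A(P) \leq C\,(N_D(P) + 1)$$
for every $P \in X(k)$ outside $D \cup \Sigma_m(X,D)$.
\end{itemize}
\end{theo}

\begin{proof} By Northcott's theorem, (a) follows from the inequality in (b) for $D = \emptyset$, so we treat both parts together. If the inequality fails, there are rational points $P_i$ outside $D \cup \Sigma_m(X,D)$ with
$$h_i = h_A(P_i) \geq i\,(N_D(P_i) + 1).$$
By Theorem \ref{jets}, we may assume that they lift to an almost integral sequence $(\gamma_i)$ of regular $m$-jets.

Let $\omega$ be a jet differential of order $m$ with values in $A^{-1}$. Then $(\omega(\gamma_i))$ is a short sequence in $A^{-1}$. If it had infinitely many non-zero terms, then (\ref{liouville}) would give $-h_i \geq -o(h_i)$ along a subsequence, which is absurd. Hence $\omega(\gamma_i) = 0$ for all large $i$.

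Since $J_m(X,D)$ is noetherian, the common zero locus of all such $\omega$ is cut out by finitely many of them. It therefore contains $\gamma_i$ for large $i$. This means that $P_i \in \Sigma_m(X,D)$, a contradiction. \end{proof}

The geometric input for hypersurfaces is the following result of Brotbek \cite{brotbek}.

\begin{quote} \emph{For each $n \geq 2$ there is an integer $d_0(n)$ with the following property. For every $d \geq d_0(n)$, there are an integer $m$ and a dense Zariski open set of smooth hypersurfaces $X \subseteq \PP^n_{\mathbf{C}}$ of degree $d$ for which $\Sigma_m(X) = \emptyset$, with $A = \OO_X(1)$.} \end{quote}

His main theorem is phrased as a hyperbolicity statement, but what he proves for a general $X$ is his property $(*)$. It says that a suitable tautological line bundle on the Demailly--Semple tower of $X$ becomes ample after one blows up an ideal supported on the locus of singular jets and subtracts a multiple of the exceptional divisor. A large power of this ample bundle remains globally generated after twisting by $A^{-1}$. Its sections give jet differentials with values in $A^{-1}$ which have no common zero among the regular jets.

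The open set can be chosen over $\mathbf{Q}$, as far as hypersurfaces over $\overline{\mathbf{Q}}$ are concerned. Indeed, take a non-zero form vanishing on its complement, take one of its non-zero components in a $\overline{\mathbf{Q}}$-basis of $\mathbf{C}$, and multiply the conjugates of that component. Let $U_{n,d}$ be the open $\mathbf{Q}$-subscheme of the space of hypersurfaces where this product does not vanish.

\begin{theo} \label{lang} Let $k$ be a number field over which $(\mathrm{T}_0)$ holds. Let $n \geq 2$ and $d \geq d_0(n)$. Then every hypersurface $X \in U_{n,d}(k)$ has only finitely many $k$-rational points. \end{theo}

\begin{proof} We have $\Sigma_m(X) = \emptyset$ for some $m$, so this follows from Theorem \ref{vanishing}(a). \end{proof}

\begin{rema} \normalfont Brotbek's result holds for general, sufficiently ample hypersurfaces in any smooth, projective variety, and hence so does Theorem \ref{lang}. Its logarithmic version \cite{bd} gives $\Sigma_m(\PP^n,D) = \emptyset$ for a general hypersurface $D$ of large degree. If $D$ is defined by a form $F$ with integer coefficients, then $(\mathrm{T})$ over $\mathbf{Q}$ implies, by Theorem \ref{vanishing}(b), that $\max_j |x_j| \leq C\, \mathrm{rad}(F(x))^C$ for all primitive $x \in \mathbf{Z}^{n+1}$ with $F(x) \neq 0$.

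On the other hand, there are varieties of general type whose Green--Griffiths locus is the whole variety \cite{dr}. Theorem \ref{vanishing} therefore does not give the full Bombieri--Lang conjecture. \end{rema}

We now return to the Hasse principle.

\begin{theo} \label{hasse} Let $k$ be a number field over which $(\mathrm{T}_0)$ holds. Let $n \geq 4$, $d \geq d_0(n)$ and $e \geq 2$. There is a smooth hypersurface $X \subseteq \PP^n_k$ of degree $de$ such that
$$X(k) = \emptyset \quad \text{and} \quad X(\Ad_k)^{\emph{\'et,Br}} = X(\Ad_k) \neq \emptyset.$$ \end{theo}

\begin{proof} The universal hypersurface of degree $d$ is a projective bundle over $\PP^n$, so its $k$-points are dense. We can therefore choose $Y \in U_{n,d}(k)$ with $Y(k) \neq \emptyset$. By Theorem \ref{lang}, the set $Y(k)$ is finite. Using Bertini's theorem, choose homogeneous coordinates $x_0,\dots,x_n$ over $k$ such that:
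\begin{itemize}
\item[$-$] $Y$ is transverse to every coordinate subspace, and contains no coordinate point;
\item[$-$] no coordinate vanishes at a point of $Y(k)$.
\end{itemize}
After rescaling the coordinates, we may also assume that $(1:\dots:1) \in Y(k)$. Let $F = 0$ be the equation of $Y$. For $c \in k^\times$, let $X_c \subseteq \PP^n_k$ be given by
$$F(c\,y_0^e, y_1^e, \dots, y_n^e) = 0.$$
This hypersurface has degree $de$ and maps to $Y$.

It is smooth. Indeed, the image $x \in Y$ of a singular point would satisfy $x_j\, \partial F/\partial x_j = 0$ for all $j$. Then $Y$ would not be transverse at $x$ to the smallest coordinate subspace containing $x$. The same argument shows that the hyperplane section $H = X_c \cap \{y_0 = 0\}$ is smooth, hence geometrically integral. Note that $H$ does not depend on $c$. By the Lang--Weil estimates and Hensel's lemma, there is a finite set $S$ of places such that $H(k_v) \neq \emptyset$ for $v \notin S$.

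Choose a finite place $u \notin S$ at which $x_0/x_1$ is a unit for every $x \in Y(k)$. By weak approximation, there is an element $c \in k^\times$ which is an $e$-th power in $k_v$ for all $v \in S$ and has valuation $1$ at $u$. We take $X = X_c$.

For $v \notin S$, we have $X(k_v) \supseteq H(k_v) \neq \emptyset$. For $v \in S$, the hypersurface $X$ is isomorphic over $k_v$ to $X_1$, which contains $(1:\dots:1)$. Hence $X(\Ad_k) \neq \emptyset$. A rational point of $X$ would map to a point $x \in Y(k)$ with $x_0/x_1 = c\,(y_0/y_1)^e$. The valuation at $u$ of the right-hand side is $1$ modulo $e$, which contradicts the choice of $u$. Hence $X(k) = \emptyset$.

Since $\dim X \geq 3$, the hypersurface $X$ is geometrically simply connected by the Lefschetz theorem, and $\Br(k) \to \Br(X)$ is an isomorphism by \cite[Appendix A]{pv}. The \'etale Brauer--Manin set is therefore all of $X(\Ad_k)$. \end{proof}

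\section{Appendix: the tautological conjecture implies ``$n$-term $abc$''}

Browkin and Brzezi\'nski \cite{browkin} proposed a version of the $abc$ conjecture for sums of $n$ terms, with a specific exponent. As far as we know, it has not been deduced from the case $n = 3$ with any exponent. We show that $(\mathrm{T})$ gives it with some exponent. Only the case $m = 1$ of Theorem \ref{jets} is needed; the argument follows the classical method of differentiating a linear relation and eliminating a term.

For $x = (x_1,\dots,x_n) \in (k^\times)^n$, let $h(x)$ be the height of the point $(x_1 : \dots : x_n)$. Let $N^{(1)}(x)$ be the sum of $\log N(v)$ over the finite places at which the $x_j$ do not all have the same valuation.

\begin{theo} Let $k$ be a number field over which $(\mathrm{T})$ holds, and let $n \geq 2$. There is a constant $C$ such that
$$h(x) \leq C\,(N^{(1)}(x) + 1)$$
for all $x \in (k^\times)^n$ with $x_1 + \dots + x_n = 0$ and no vanishing proper, non-empty subsum. \end{theo}

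\begin{proof} We argue by induction on $n$, the case $n = 2$ being trivial. Let $n \geq 3$. Let $X \subseteq \PP^{n-1}$ be the hyperplane $\sum x_j = 0$ and let $D \subseteq X$ be the divisor $\prod x_j = 0$. Then $(X,D)$ is a pair, and $N_D = N^{(1)} + O(1)$. If the statement fails, there is a sequence of solutions, without vanishing proper subsums, with heights $h_i \to \infty$ and with $N^{(1)} = o(h_i)$. We omit the index $i$ from the notation for the solutions, and we pass to subsequences freely.

By Theorem \ref{jets}, there is a short sequence of non-zero vectors $\xi$ in $T_X(-\log D)$ at these points. Let $\xi_j \in k$ be the value of the logarithmic form $d\log(x_j/x_n)$ on $\xi$. Each $\xi_j$ is almost integral in the affine line, so it has height $o(h_i)$. We have $\xi_n = 0$, and the $\xi_j$ are not all zero because these forms span the cotangent space. Differentiating $\sum x_j/x_n = 0$ gives $\sum \xi_j x_j = 0$.

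We may assume that each ratio $h(x_j,x_l)/h_i$ converges. Write $j \sim l$ if the limit is zero. This is an equivalence relation. It has at least two classes, since $h(x) \leq \sum_j h(x_j,x_n)$.

Fix an index $a$, and consider the relation
$$\sum_{j} (\xi_j - \xi_a)\, x_j = 0.$$
It has at most $n-1$ non-zero terms. Partition them into minimal vanishing subsums; we may assume that the partition does not depend on $i$. For $\beta \in k^\times$, the sum of $\log N(v)$ over the places where $\beta$ is not a unit is at most twice the height of $\beta$. Each of the minimal subsums therefore has $N^{(1)} = o(h_i)$, and by induction it has height $o(h_i)$. Since the coefficients $\xi_j - \xi_a$ have height $o(h_i)$ as well, all indices occurring in one subsum are equivalent. Consequently
$$\sum_{j \in I} (\xi_j - \xi_a)\, x_j = 0$$
for every equivalence class $I$.

Apply this to $a = n$ and to an index $a = b$ with $\xi_b \neq 0$, and subtract. We find that $\sum_{j \in I} x_j = 0$. Since $I$ is a proper, non-empty set of indices, this is a contradiction. \end{proof}

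\begin{thebibliography}{99}

\bibitem{bb} M. Bhargava and A. Burungale, \emph{Hilbert's tenth problem over number fields}, preprint (2026), arXiv:2612.08971.

\bibitem{bm} F. Bogomolov and M. McQuillan, \emph{Rational curves on foliated varieties}, in Foliation theory in algebraic geometry, Simons Symposia, Springer, 2016.

\bibitem{brotbek} D. Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. IH\'ES \textbf{126} (2017), 1--34.

\bibitem{bd} D. Brotbek and Y. Deng, \emph{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree}, Geom. Funct. Anal. \textbf{29} (2019), 690--750.

\bibitem{browkin} J. Browkin and J. Brzezi\'nski, \emph{Some remarks on the $abc$-conjecture}, Math. Comp. \textbf{62} (1994), 931--939.

\bibitem{campana} F. Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005), 429--461.

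\bibitem{demailly} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, in Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{dr} S. Diverio and E. Rousseau, \emph{The exceptional set and the Green--Griffiths locus do not always coincide}, Enseign. Math. \textbf{61} (2015), 417--452.

\bibitem{gg} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, in The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{kps} S. Kebekus, J. V. Pereira and A. Smeets, \emph{Failure of the Brauer--Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell}, Duke Math. J. \textbf{171} (2022); arXiv:1905.02795.

\bibitem{kottwitz} R. Kottwitz, \emph{Harmonic analysis on reductive $p$-adic groups and Lie algebras}, in Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. \textbf{4}, Amer. Math. Soc., 2005, 393--522.

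\bibitem{mcq} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem{pasten} H. Pasten, \emph{Arithmetic derivatives through geometry of numbers}, Canad. Math. Bull. \textbf{65} (2022), 906--923.

\bibitem{peyre} E. Peyre, \emph{Libert\'e et accumulation}, Doc. Math. \textbf{22} (2017), 1615--1659.

\bibitem{poonenshort} B. Poonen, \emph{The Hasse principle for complete intersections in projective space}, in Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 307--311.

\bibitem{poonen} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. \textbf{171} (2010), 2157--2169.

\bibitem{pv} B. Poonen and J. F. Voloch, \emph{Random Diophantine equations}, with appendices by J.-L. Colliot-Th\'el\`ene and N. Katz, in Arithmetic of higher-dimensional algebraic varieties, Progr. Math. \textbf{226}, Birkh\"auser, 2004, 175--184.

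\bibitem{sakai} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. \textbf{732}, Springer, 1979, 545--563.

\bibitem{sw} P. Sarnak and L. Wang, \emph{Some hypersurfaces in $\PP^4$ and the Hasse-principle}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 319--322.

\bibitem{sko} A. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. \textbf{135} (1999), 399--424.

\bibitem{smeets} A. Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. \textbf{139} (2017), 417--431.

\bibitem{vojta} P. Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in Arithmetic geometry, Lecture Notes in Math. \textbf{2009}, Springer, 2011, 111--224.

\end{thebibliography}

\end{document}
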